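\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\parskip=\medskipamount
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{{\mathbb R}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}

\begin{document}

\title{Affine Jacobi structures and first-order jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski, Iglesias, Marrero, Padr\'on and Urba\'nski showed that the affine
Jacobi structures on an affine bundle $A\to M$ correspond bijectively to the Lie
algebroid structures on the bundle $A^+$ of fibrewise affine functions if $A$ has
positive rank, and to the local Lie algebra structures on $A^+$ if it has rank
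zero. We give a short proof which treats all ranks together and needs neither
linear Poisson structures nor a reduction theorem. The anchor exists because an
affine function with affine square is constant on the fibres. Conversely, the
Jacobi bracket of two functions at a point is obtained by bracketing two affine
functions which agree with them to first order at that point.
\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 53D17, 17B66.

{\it Key words and phrases}: Affine bundles, Jacobi brackets, Lie algebroids, jets.
\end{quote}

\section{Introduction}

The sections of a vector bundle are the linear functions on its dual, and under
this identification Lie algebroid brackets become linear Poisson brackets
\cite{Co}. Iglesias and Marrero \cite{IM} extended this classical fact to Lie
algebroids equipped with a $1$-cocycle, which give certain linear Jacobi brackets.

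On an affine bundle $\pi:A\to M$ the role of the linear functions passes to the
affine ones. These are the sections of a vector bundle $A^+\to M$, and a Jacobi
bracket on $A$ is called affine if it preserves them. The main theorem of
Grabowski, Iglesias, Marrero, Padr\'on and Urba\'nski \cite[Theorems 3.3 and 3.5,
Corollary 3.7]{GIMPU1} says that restriction to affine functions identifies the
affine Jacobi structures on $A$ with the Lie algebroid structures on $A^+$. If $A$
has rank zero, local Lie algebras take the place of Lie algebroids.

The substantial half of this theorem is the extension of a bracket from affine
functions to all smooth functions. In \cite{GIMPU1} this is done on the larger
manifold $\hat A=(A^+)^*$. The correspondence of \cite{Co} provides a linear
Poisson tensor on $\hat A$, the bundle $A$ is embedded in $\hat A$ as a
hypersurface transverse to the Liouville vector field, and a theorem of Dazord,
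Lichnerowicz and Marle \cite{DLM} reduces the tensor to a Jacobi structure on $A$.
The same authors later developed the reduction for multivector fields of any
degree, relating the Schouten--Nijenhuis bracket to the Schouten--Jacobi bracket.
Combined with \cite{Co}, their result \cite[Theorem 3.14]{GIMPU2} gives a second
proof, which again passes through $\hat A$.

Our purpose is to prove the theorem on $A$ itself, from the definitions. A Jacobi
bracket depends only on the $1$-jets of its arguments, and every $1$-jet at a point
$z\in A$ is the jet of an affine function. Hence the only possible extension of a
bracket $\lcf\cdot,\cdot\rcf$ of affine functions is
\begin{equation}\label{formula}
\{F,G\}(z)=\lcf a,b\rcf(z),\qquad a,b\mbox{ affine},\quad
j_za=j_zF,\quad j_zb=j_zG.
\end{equation}
One use of the Leibniz rule shows that this is well defined, and the Jacobi identity
is inherited from the affine functions. Thus both quoted theorems, the manifold
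$\hat A$ and the Schouten calculus drop out of the proof. In the other direction, a
squaring argument replaces the analysis of brackets with basic functions in
\cite[Lemma 3.2]{GIMPU1}.

The method has antecedents. The closest is Marle's construction of the Poisson
structure on the dual of a Lie algebroid \cite[Section 5.3]{Ma}. There, covectors
are represented by differentials of sums of a linear and a basic function, and the
bracket is shown not to depend on the representatives. Formula (\ref{formula})
adapts that idea by using $1$-jets in place of covectors, which makes it apply
directly to an arbitrary Lie algebroid on $A^+$. The first-order character of the
Jacobiator is standard (cf.\ \cite{GM}). Testing the Leibniz rule against linear or
affine functions goes back to \cite{IM,GIMPU1}, and the linearity of the anchor in
positive rank is an instance of a theorem of Grabowski \cite{Gr}. Whatever we need
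of these facts is proved below.

Section 2 fixes the definitions. The proof occupies Section 3, and Section 4
illustrates the construction in three known cases.

\section{Jacobi manifolds and Lie algebroids}

All manifolds and maps are smooth. The {\it $1$-jet} of a function $F$ at a point
$z$ of a manifold $N$ is $j_zF=(F(z),d_zF)\in\R\oplus T_z^*N$. A {\it first-order
operator} on $C^\infty(N)$ is a sum $D=X+h$ of a vector field and a multiplication
operator. The value $(DF)(z)$ is determined by $j_zF$, and the commutator
\begin{equation}\label{commutator}
[X+h,Y+k]=[X,Y]+\big(X(k)-Y(h)\big)
\end{equation}
of two first-order operators is again of first order.

A $2$-vector $\Lambda$ and a vector field $E$ on $N$ define the skew-symmetric
bracket
\[
\{F,G\}=\Lambda(dF,dG)+FE(G)-GE(F).
\]
The pair $(\Lambda,E)$ is a {\it Jacobi structure} \cite{Li} if this bracket
satisfies the Jacobi identity. (This is the usual equivalent form of the equations
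$[\Lambda,\Lambda]_{SN}=-2E\wedge\Lambda$, $[E,\Lambda]_{SN}=0$ of
\cite[Section 2]{GIMPU1}.) It is a {\it Poisson structure} if, in addition, $E=0$.
For any pair $(\Lambda,E)$, let $X_F=\Lambda(dF,\cdot)+FE$ be the {\it hamiltonian
vector field} of $F$. Then $\{F,\cdot\}=X_F-E(F)$ is a first-order operator, and
\begin{align}
\{F,GH\}&=G\{F,H\}+X_F(G)H,\label{product}\\
X_{GF}&=GX_F+F\Lambda(dG,\cdot).\label{hamiltonian}
\end{align}

A {\it Lie QD-algebroid structure} \cite{Gr} on a vector bundle $V\to M$ is a real
Lie bracket $\lcf\cdot,\cdot\rcf$ on $\Gamma(V)$ such that for each
$a\in\Gamma(V)$ there is a vector field $\rho(a)$ on $M$ with
\begin{equation}\label{leibniz}
\lcf a,fb\rcf=f\lcf a,b\rcf+\rho(a)(f)\,b,\qquad
b\in\Gamma(V),\ f\in C^\infty(M).
\end{equation}
If $V$ has positive rank, the bracket determines the {\it anchor} $\rho$. The
structure is a {\it Lie algebroid} if $\rho$ is $C^\infty(M)$-linear, that is, if
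it comes from a vector bundle map $V\to TM$.

As in \cite{GIMPU1}, we identify {\it local Lie algebra} structures on a line bundle
with Lie QD-algebroid structures on it. Kirillov's original definition asks for a
continuous Lie bracket with
${\rm supp}\,\lcf a,b\rcf\subset{\rm supp}\,a\cap{\rm supp}\,b$. The equivalence of
the two definitions is his classical theorem \cite{Ki}. It is background here, as it
is in \cite{GIMPU1}, and it concerns only the terminology in rank zero.

\section{Affine Jacobi structures on affine bundles}

Fix an affine bundle $\pi:A\to M$ of rank $n\geq0$, with fibres $A_p$. Let
$A^+\to M$ be the vector bundle whose fibre at $p$ is the space of affine maps
$A_p\to\R$. We regard $\Gamma(A^+)$ as the space of {\it affine functions} on $A$,
those whose restriction to every fibre is affine. We also regard $C^\infty(M)$ as
the space of {\it basic functions}, those which are constant on every fibre. Thus
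\[
1\in C^\infty(M)\subset\Gamma(A^+)\subset C^\infty(A).
\]

\begin{definition}[\cite{GIMPU1}]
A Jacobi structure on $A$ is {\rm affine} if $\{a,b\}\in\Gamma(A^+)$ for all
$a,b\in\Gamma(A^+)$.
\end{definition}

We need two elementary properties of affine functions.

\begin{lemma}\label{jets}
Let $z\in A$ and $p=\pi(z)$.
\begin{enumerate}
\item There are affine functions $u^k$ on $A$ which form a coordinate system around
$A_p$. In particular, $j_z:\Gamma(A^+)\to\R\oplus T_z^*A$ is onto.
\item If $b$ is affine and $j_zb=0$, then $b$ is a finite sum $\sum_if_ib_i$, with
$b_i$ affine, $f_i$ basic and $f_i(p)=0$.
\end{enumerate}
\end{lemma}
{\bf Proof.-} Take coordinates $x^l$ on a neighbourhood $U$ of $p$ and affine fibre
coordinates $y^1,\dots,y^n$ over $U$, and put $y^0=1$. Let $\chi\in C^\infty(M)$ be
supported in $U$ and equal to $1$ near $p$.

(i) Take for the $u^k$ the functions $\chi x^l$ and $\chi y^1,\dots,\chi y^n$,
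extended by zero. Their $1$-jets and that of $1$ span $\R\oplus T_z^*A$.

(ii) The restriction of $b$ to $A_p$ is affine and vanishes to first order at $z$,
so it is zero. Hence $b=\sum_{\alpha=0}^ng_\alpha(x)y^\alpha$ over $U$ with
$g_\alpha(p)=0$, and
$b=(1-\chi^2)b+\sum_\alpha(\chi g_\alpha)(\chi y^\alpha)$ on $A$. \hfill$\Box$

First we restrict a Jacobi bracket to the affine functions.

\begin{theorem}\label{restriction}
The bracket of an affine Jacobi structure $(\Lambda,E)$ on $A$ restricts to a Lie
QD-algebroid structure on $A^+$, with anchor
\[
\rho(a)(f)=X_a(f)=\{a,f\}-f\{a,1\}.
\]
If $n>0$, it is a Lie algebroid structure.
\end{theorem}
{\bf Proof.-} The affine functions form a Lie subalgebra by hypothesis. Let $a$ be
affine, let $f$ be basic and put $h=X_a(f)$. By (\ref{product}),
\[
hb=\{a,fb\}-f\{a,b\}
\]
is affine for every affine $b$. Taking $b=1$ and then $b=h$, we find that both $h$
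and $h^2$ are affine, so $h$ is constant on the fibres. Therefore $X_a$ restricts to
a derivation $\rho(a)$ of $C^\infty(M)$, and the displayed identity is
(\ref{leibniz}).

For basic $f,g$ and affine $a$, formula (\ref{hamiltonian}) gives
\[
\rho(ga)(f)-g\rho(a)(f)=a\,\Lambda(dg,df),
\]
so the right-hand side is basic. If $n>0$ and $z\in A$, choose $a$ equal to $1$ at
$z$ and to $0$ at another point of the same fibre. Comparing the two points, we get
$\Lambda(dg,df)(z)=0$. Thus $\Lambda(dg,df)=0$, and $\rho$ is $C^\infty(M)$-linear.
\hfill$\Box$

The converse needs no assumption on the rank.

\begin{theorem}\label{extension}
For every Lie QD-algebroid structure $\lcf\cdot,\cdot\rcf$ on $A^+$, and in
particular for every Lie algebroid structure, there is exactly one Jacobi structure
on $A$ such that
\begin{equation}\label{agree}
\{a,b\}=\lcf a,b\rcf\qquad\mbox{for all }a,b\in\Gamma(A^+).
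\end{equation}
It is affine, and its bracket is given by (\ref{formula}).
\end{theorem}
{\bf Proof.-} Fix $z\in A$ and put $p=\pi(z)$. Let $a,b$ be affine with $j_zb=0$,
and write $b=\sum_if_ib_i$ as in Lemma \ref{jets}(ii). Choose $v\in T_zA$ projecting
onto $\rho(a)_p$. Since $f_i(p)=0$, the Leibniz rules for $\lcf a,\cdot\rcf$ and for
$v$ give
\[
\lcf a,b\rcf(z)=\sum_iv(f_i)\,b_i(z)=v(b)=0.
\]
By this and Lemma \ref{jets}(i), the skew-symmetric form
$(a,b)\mapsto\lcf a,b\rcf(z)$ descends through $j_z$ to a unique skew-symmetric form
on $\R\oplus T_z^*A$. In other words, there are unique $\Lambda_z\in\wedge^2T_zA$
and $E_z\in T_zA$ such that
\[
\lcf a,b\rcf(z)=\Lambda_z(da,db)+a(z)E_z(b)-b(z)E_z(a)
\]
for all affine $a,b$. The fields $\Lambda$ and $E$ are smooth, because in the
coordinates of Lemma \ref{jets}(i) their components are
\begin{equation}\label{components}
E(u^k)=\lcf1,u^k\rcf,\qquad
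\Lambda(du^k,du^l)=\lcf u^k,u^l\rcf-u^kE(u^l)+u^lE(u^k).
\end{equation}
So exactly one pair $(\Lambda,E)$ satisfies (\ref{agree}). Its bracket preserves the
affine functions and is given by (\ref{formula}).

It remains to show that the Jacobiator
\[
J(F,G,H)=\{F,\{G,H\}\}+\{G,\{H,F\}\}+\{H,\{F,G\}\}
\]
vanishes. With $D_F=\{F,\cdot\}$ we have
$J(F,G,\cdot)=[D_F,D_G]-D_{\{F,G\}}$, which is a first-order operator by
(\ref{commutator}). Hence $J(F,G,H)(z)$ depends on $H$ only through $j_zH$, and by
cyclic symmetry the same holds for $F$ and $G$. Using Lemma \ref{jets}(i), we may
therefore replace $F$, $G$ and $H$, one at a time, by affine functions without
changing $J(F,G,H)(z)$. On affine functions $J$ is zero, by (\ref{agree}) and the
Jacobi identity for $\lcf\cdot,\cdot\rcf$. \hfill$\Box$

\begin{remark}{\rm
For $n>0$, take local coordinates $(x^l,y^\alpha)$ as above, with $y^0=1$, and write
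$\lcf y^\alpha,y^\beta\rcf=\sum_{\gamma=0}^nc_{\alpha\beta}^\gamma y^\gamma$ and
$\rho(y^\alpha)(x^l)=\rho_\alpha^l$. From (\ref{components}) and Theorem
\ref{restriction} we read off
\begin{gather*}
E(x^l)=\rho_0^l,\qquad E(y^\beta)=\sum_\gamma c_{0\beta}^\gamma y^\gamma,\\
\Lambda(dx^k,dx^l)=0,\qquad
\Lambda(dy^\alpha,dx^l)=\rho_\alpha^l-y^\alpha\rho_0^l,\\
\Lambda(dy^\alpha,dy^\beta)=\sum_\gamma\big(c_{\alpha\beta}^\gamma
-c_{0\beta}^\gamma y^\alpha+c_{0\alpha}^\gamma y^\beta\big)y^\gamma,
\end{gather*}
in agreement with \cite[Remark 3.6]{GIMPU1}.}
\end{remark}

We can now state the main theorem of \cite{GIMPU1} in full.

\begin{corollary}\label{main}
Let $A\to M$ be an affine bundle of rank $n$. Restricting the Jacobi bracket to
affine functions defines a bijection from the set of affine Jacobi structures on $A$
onto
\begin{enumerate}
\item the set of Lie algebroid structures on $A^+$, if $n>0$;
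\item the set of local Lie algebra structures on $A^+=M\times\R$, if $n=0$.
\end{enumerate}
\end{corollary}
{\bf Proof.-} By Theorem \ref{restriction}, restriction takes its values in the
stated set. By Theorem \ref{extension}, every element of that set has exactly one
preimage. \hfill$\Box$

\section{Examples}

The following cases are all known (see \cite[Section 4]{GIMPU1} and \cite{Co}). They
show what the construction looks like in practice.

${\bf 1.-}$ {\em Affine spaces.} If $M$ is a point, a Lie algebroid structure on
$A^+$ is a Lie algebra structure. The only affine function with the same $1$-jet as
$F$ at $z$ is the Taylor polynomial $F_z(w)=F(z)+d_zF(w-z)$, and (\ref{formula})
becomes
\[
\{F,G\}(z)=\lcf F_z,G_z\rcf(z).
\]
This is the analogue of the Lie--Poisson formula
$\{F,G\}(\xi)=\langle\xi,[d_\xi F,d_\xi G]\rangle$ on the dual of a Lie algebra.

${\bf 2.-}$ {\em Affine Poisson structures.} We have $E(a)=\lcf1,a\rcf$ for affine
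$a$, and affine functions provide coordinates around every point. So an affine
Jacobi structure is Poisson precisely when $1$ is central in $\Gamma(A^+)$.

${\bf 3.-}$ {\em The dual of a Lie algebroid.} Let $(V,[\cdot,\cdot],\rho)$ be a Lie
algebroid over $M$ and let $A=V^*$. An affine function on $A$ is uniquely a sum
$\iota_X+f$, where $\iota_X$ is the linear function defined by $X\in\Gamma(V)$ and
$f$ is basic. The semidirect product bracket
\[
\lcf\iota_X+f,\iota_Y+g\rcf=\iota_{[X,Y]}+\rho(X)(g)-\rho(Y)(f)
\]
is a Lie algebroid structure on $A^+$ in which $1$ is central. Theorem
\ref{extension} therefore yields a Poisson structure on $V^*$ with
$\{\iota_X,\iota_Y\}=\iota_{[X,Y]}$. Thus the existence of the linear Poisson
structure, with which the earlier proofs begin, is a special case of the theorem.

\end{document}
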